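\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Entanglement entropy as an exact marker of criticality\\ in the Ising antiferromagnet with a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dominant eigenvector of the symmetric transfer matrix of the square lattice Ising antiferromagnet, at arbitrary temperature and magnetic field. We prove that its half-chain entanglement entropy is bounded in the width $L$ if and only if the model is not critical. At every critical point, and in particular on the whole boundary of the N\'eel phase, the entropy lies between two positive multiples of $\ln L$. It diverges at least logarithmically as the critical set is approached from either side, and in the paramagnet it is comparable to the logarithm of the correlation length. For the ferromagnet in a field, it is unbounded only at the Onsager point. The proofs combine crossing estimates with reflection positivity and need neither integrability nor a small parameter.
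\end{abstract}

\maketitle

\section{INTRODUCTION}

Boundary methods for tensor networks replace a two-dimensional classical model by a one-dimensional quantum state, the dominant eigenvector of a transfer matrix \cite{White,Nishino}. The entanglement entropy of this state governs the cost of the computation. It is also widely used to find phase transitions, because it requires no knowledge of an order parameter.

The support for this practice comes mainly from solvable models and field theory. For the Ising model in zero field, corner transfer matrices give the entanglement spectrum exactly \cite{Peschel}. Conformal field theory predicts a logarithmic divergence at criticality \cite{Calabrese}. Away from criticality, area laws are known for gapped local Hamiltonians \cite{Hastings}, for quantum states with exponentially decaying correlations \cite{Brandao}, and for the quantum Ising model \cite{Grimmett,Aizenman}. Area laws are upper bounds, and they do not show that a transition must make the entropy large.

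The antiferromagnet in a field is a natural test, since it has no known exact solution. Its phase boundary is well approximated by the formula of M\"uller-Hartmann and Zittartz \cite{Muller}. Dobrushin proved N\'eel order at low temperature \cite{Dobrushin}. Jiang and Lang recently proved it at every temperature below the Onsager point $T_c$, for sufficiently weak fields \cite{Jiang}. Above $T_c$ there is no order in any field \cite{Ding}. Chung \cite{Chung} computed the boundary state by the infinite density matrix renormalization group with bond dimension $60$. He observed that the entropy maxima trace the critical line of the antiferromagnet, whereas the ferromagnet shows a single peak, and concluded that the entropy marks the transitions.

In this paper, we prove this conclusion for the symmetric transfer matrix on the entire phase diagram, and we determine the order of the divergence. For a strip of half-width $L$, the entropy $S_L$ satisfies
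\[
S_L\asymp \ln L\quad\text{at every critical point},\qquad \sup_L S_L<\infty\quad\text{at every other point}.
\]
The constants multiplying $\ln L$ do not depend on the temperature or the field. To our knowledge, a divergence of this entropy has not previously been proved at any nonzero field. The full statement is Theorem \ref{main}.

Our crossing estimates adapt to a staggered field the symmetric domains of Beffara and Duminil-Copin \cite{Beffara} and the renormalization arguments of Duminil-Copin, Sidoravicius and Tassion \cite{DST,DT}; see also \cite{DGPS}. The finite-size criterion for the paramagnet follows Martinelli and Olivieri \cite{Martinelli}. The main new step shows that sensitivity to boundary conditions forces correlations between two separated segments of a \emph{single row}, and hence entanglement.

\section{Transfer matrix representation for the boundary state}

The energy of the antiferromagnet is $J\sum_{\langle xy\rangle}s_xs_y-B\sum_xs_x$, with $J>0$ and $s_x=\pm1$. Put $K=J/T$, $h=B/T$, $p=(K,h)$ and $\sigma_x=(-1)^{x_1+x_2}s_x$. The Boltzmann weight becomes that of a ferromagnet in a staggered field,
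\begin{equation}
\exp\Big(K\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x(-1)^{x_1+x_2}\sigma_x\Big).
\end{equation}
We write $\mu_\Delta^\tau$ for the Gibbs measure on $\Delta$ with boundary condition $\tau$, and $\mu=\lim_{\Delta\uparrow\mathbb Z^2}\mu_\Delta^+$. The condition $+$ is a N\'eel pattern in the original spins.

Consider the strip $|x_1|\le L$ with $+$ walls. Let $V$ be the weight of the bonds between two rows. Let $W_0,W_1$ be the diagonal weights of even and odd rows, including their bonds to the walls. The two-row transfer matrix
\begin{equation}
\mathcal T=W_0^{1/2}\,V\,W_1\,V\,W_0^{1/2}
\end{equation}
is symmetric and has positive entries. Its normalized dominant eigenvector is $\psi_L=\sqrt{P_L}$, where $P_L$ is the distribution of row $0$ in the infinite strip. With $\lambda_1\ge\lambda_2\ge\cdots$ the Schmidt coefficients of $\psi_L$ for the cut between columns $0$ and $1$, we set
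\begin{equation}
S_L=-\sum_i\lambda_i^2\ln\lambda_i^2 .
\end{equation}
This is the gauge in which left and right eigenvectors coincide. Reference \cite{Chung} places the state on the bonds instead, which changes the value of the entropy. All our statements concern $\psi_L$.

Let $G(r)=\Cov_\mu(\sigma_0,\sigma_{(r,0)})$ and $\xi^{-1}=-\lim_{t\to\infty}(2t)^{-1}\ln G(2t)$. We call $p$ \emph{critical} if $G$ does not decay faster than every power, and we denote the set of critical points by $\Gamma$.

Throughout, $c$ and $C$ are positive constants independent of $p$ and $L$, which may change from line to line. We put $\Lambda_n(z)=z+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$. A \emph{path} uses nearest-neighbor steps, and a \emph{$*$-path} may also use diagonal steps. We use four standard tools \cite{Friedli}.

\emph{(i) Monotonicity and duality.} The measures have the Markov property, satisfy the FKG inequality, and increase with the boundary condition. A rectangle or annulus has no crossing path of one sign exactly when a transverse $*$-crossing or $*$-circuit of the other sign is present. An extremal crossing, such as the highest one or the outermost circuit, is determined by the spins on it and on its outer side. Conditioning on it leaves a Gibbs measure on the other side.

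\emph{(ii) Symmetry.} Every lattice symmetry is a symmetry of the model, provided it is combined with the spin flip when it exchanges the sublattices. Suppose that such a sign-reversing symmetry preserves a domain $Q$ and its boundary condition $\tau$. If a decreasing event $E$ is incompatible with its image, then
\begin{equation}\label{half}
\mu_Q^\tau(E)\le 1/2 .
\end{equation}
The bound persists when boundary spins are raised or sites of $Q$ are frozen to $+$. For example, take a square of even side with $+$ on two opposite sides and $-$ on the others, and use the quarter turn. This gives the \emph{square bound}: given two $+$ $*$-paths crossing the square in the same direction, and all spins except those of the square between them, a $-$ path crosses the square between them with probability at most $1/2$.

\emph{(iii) Coupling.} Let the boundary condition vary on a set $\mathcal B$ and be fixed elsewhere. All the resulting measures can be coupled monotonically, so that they agree at each site which is not joined to a neighbor of $\mathcal B$ by a $-$ path of the lowest configuration. To see this, sample one site at a time with a common uniform variable. Always choose a site adjacent to $\mathcal B$ or to a $-$ site already found in the lowest configuration. When none remains, the unexplored sites have identical boundary conditions.

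\emph{(iv) Reflection positivity.} Let $\theta$ be the reflection in a column or diagonal of sites. It preserves the sublattices. In a symmetric domain with $+$ boundary, the two sides are independent mirror copies given the spins on the line. The Cauchy--Schwarz inequality and the infinite-volume limit give, for local $F,F'$ in opposite closed half-planes,
\begin{equation}\label{RP}
\Cov_\mu(F,F')^2\le\Cov_\mu(F,\theta F)\,\Cov_\mu(F',\theta F'),
\end{equation}
with both factors nonnegative. In particular $G(2t)^2\le G(2t-2)G(2t+2)$. Hence $\xi$ is well defined and
\begin{equation}\label{logconvex}
G(2t)\le e^{-2t/\xi}.
\end{equation}

\section{Renormalization of crossing probabilities}

In this section we divide the phase diagram into three sets by finite-size criteria. The first estimate holds in every phase.

\begin{lemma}\label{strip}
Let $\nu$ be the Gibbs measure on $\mathbb Z\times[1-H,H]$ with constant boundary rows of opposite signs. For $15\le n\le H$, $q\ge1$ and either sign, the rectangle $[-qn,qn]\times[1-n,n]$ has a horizontal $*$-crossing of that sign with probability at least $c(q)>0$. The constant depends only on $q$.
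\end{lemma}

\emph{Proof.} The measure $\nu$ is invariant under even horizontal translations and reflections in columns. It is also invariant under the reflection in the midline combined with the spin flip, so it suffices to treat one sign. All paths below stay in the band of rows $1-n,\dots,n$.

Put $k=2\lfloor(n-1)/14\rfloor$. Let $I_j$ be the segment $|x_1-jk|\le k/2$ of the bottom row of the band. Let $E_j^\pm$ be the event that a $\pm$ path joins $I_j$ to the top row. We claim that, with $\epsilon=1/250$,
\begin{equation}\label{claim}
\min\{\nu(E_0^+),\nu(E_0^-)\}\le1-\epsilon .
\end{equation}
At most $30q+3$ segments meet the rectangle. By \eqref{claim} and FKG, with probability at least $\epsilon^{30q+3}$ none of them is joined to the top row by a path of the minimizing sign. Duality then gives the lemma.

Suppose that \eqref{claim} fails. A $+$ path from $I_0$ either reaches the top row within $|x_1|\le5k$, or reaches column $-5k$, or reaches column $5k$. By FKG, one of these three increasing events has probability greater than $1-\epsilon^{1/3}>5/6$. The last two are equally likely, so there are two cases.

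\emph{Case 1: the first event is likely.} Its translates by $\pm2k$ occur together with $E_0^-$ with probability greater than $1/2$. Since $7k\le n-1$, the square $[1-n,n]^2$ then has two vertical $+$ crossings with a $-$ crossing between them. Conditioning on the leftmost and rightmost $+$ crossings, we contradict the square bound.

\emph{Case 2: the second event is likely.} With probability greater than $1/2$, the events $E_{-2}^+$ and $E_0^-$ occur and a $+$ path joins $I_2$ to column $-3k$. Call this intersection $\mathcal E$. A star will denote reflection in the axis $x_1=-3k-1/2$, which exchanges the sublattices.

Let $\gamma$ be the outermost $+$ path from $I_2$ to column $-3k$, stopped on reaching that column. It exists because clusters in the band are almost surely finite. The union $\gamma\cup\gamma^*$ is an arch over $I_{-2}$ and $I_0$. On $\mathcal E$, the paths from $I_{-2}$ and $I_0$ to the top must meet the arch. The $-$ path cannot meet $\gamma$, and it separates the $+$ path from $\gamma$. So both first meet the arch on $\gamma^*$.

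Let $\gamma'$ be the leftmost $+$ path under the arch from $I_{-2}$ to $\gamma^*$, and let $z$ be its endpoint. Condition on $\gamma$ and $\gamma'$. The region $\Omega$ under the arch and to the right of $\gamma'$ is unexplored. Let $\alpha$ be the part of $\gamma'$ after its last crossing of the axis. Let $\beta$ be the part of $\gamma^*$ between $z$ and the axis, excluding $z$. If $\beta$ is empty, $\mathcal E$ is impossible. Otherwise $\alpha,\beta,\beta^*,\alpha^*$, in this cyclic order, bound a symmetric domain $Q$.

On $\mathcal E$, the $-$ path from $I_0$ runs in $\Omega$ and ends on $\beta$, which it reaches from inside $Q$. It cannot meet $\alpha$ or $\beta^*$, since these are $+$. It therefore contains a $-$ crossing of $Q$ from $\alpha^*$ to $\beta$.

The boundary condition $+$ on $\alpha\cup\beta^*$ and $-$ on $\alpha^*\cup\beta$ is invariant under the reflection combined with the flip. The image of the crossing is a $+$ crossing from $\alpha$ to $\beta^*$, and planarity makes the two incompatible. Given all spins outside $\Omega\cap Q$, the law in $\Omega\cap Q$ arises from this boundary condition by raising boundary spins and freezing $Q\setminus\Omega$ to $+$. Hence \eqref{half} gives $\nu(\mathcal E)\le1/2$, a contradiction. \eop

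By (ii), the lemma holds for all translates and quarter turns of the strip. Let $\cO_n^\pm(z)$ be the event that $\Lambda_{2n}(z)\setminus\Lambda_n(z)$ contains a $\pm$ $*$-circuit around $z$. Put $n_0=100$ and
\begin{equation}
u_n(z)=\mu^+_{\Lambda_{10n}(z)}\big(\cO_n^-(z)\big).
\end{equation}
This depends only on the sublattice of $z$. Reversing both signs gives the value for the other sublattice.

\begin{lemma}\label{renorm}
There is an absolute constant $C_0\ge1$ such that $u_{20n}(z)\le C_0u_n(z)^2$ for all $n\ge n_0$.
\end{lemma}

\emph{Proof.} Take coordinates centered at $z$, work under $\mu^+_{\Lambda_{200n}}$, and put $z_\pm=(\pm12n,0)$. Let $E=\cO_n^-(z_+)\cap\cO_n^-(z_-)$. Let $F$ be the event that both annuli $\Lambda_{10n}(z_\pm)\setminus\Lambda_{2n}(z_\pm)$ contain surrounding $+$ $*$-circuits. Conditioning on the outermost such circuits gives
\begin{equation}\label{EF}
\Pr(E\cap F)\le u_n(z)^2 .
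\end{equation}

On $\cO^-_{20n}(z)$, condition on the outermost $-$ circuit of that annulus. The measure inside has $-$ boundary condition, so it is dominated by the measure $\nu$ of any strip containing it. Lemma \ref{strip} and FKG provide the eight rectangle crossings that produce $E$. Thus $\Pr(E)\ge c\,u_{20n}(z)$. It remains to show that $F$ has probability at least $c$, given arbitrary spins in the two boxes $\Lambda_{2n}(z_\pm)$.

Consider the region above row $2n$, given all other spins. In the worst case its bottom boundary is $-$, while its other three sides are $+$. Suppose that a $+$ $*$-path joins its left and right sides within its lowest $t$ rows, where $n\le t\le200n$. Initially the top boundary serves as such a path. Condition on the highest one, and declare all sites above it or beyond the sides to be $+$. The resulting configuration dominates the strip measure with $2\lceil t/2\rceil$ rows, $-$ below and $+$ above.

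Apply Lemma \ref{strip} to the central $2\lfloor t/4\rfloor$ rows of this strip. With probability at least $c$ they contain a $+$ crossing. Its lower envelope with the previous crossing is a true $+$ crossing within the lowest $4t/5$ rows. After a bounded number of repetitions we obtain, with probability at least $c$, a horizontal $+$ $*$-crossing of the whole box within rows $2n+1,\dots,3n$. The same argument gives one within rows $-3n,\dots,-2n-1$.

Condition on the highest crossing of the first kind and the lowest of the second. Consider the four disjoint squares with rows $-3n,\dots,3n+1$ whose columns lie at distance $2n+1,\dots,8n+2$ to the left or right of $z_+$ or $z_-$. By the square bound, with probability at least $1/16$ none of them has a horizontal $-$ crossing between the two long crossings. Then no $-$ path crosses either annulus, and $F$ occurs. With \eqref{EF} this proves the lemma. \eop

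The influence of the boundary on a single spin is
\begin{equation}
\rho_n=\mu^+_{\Lambda_n}(\sigma_0=+)-\mu^-_{\Lambda_n}(\sigma_0=+).
\end{equation}
It decreases with $n$ and, by (ii), is the same for boxes centered on either sublattice. Put $\zeta_n=12(2n+1)\rho_n$ and $\epsilon_0=1/(2C_0)$. Define
\begin{equation}
\mathcal P=\{p:\ \zeta_n<1/2\text{ for some }n\ge1\},\qquad
\mathcal N=\{p:\ u_n(z)<\epsilon_0\text{ for some }n\ge n_0\text{ and some }z\}.
\end{equation}
Both sets are open, since finite-volume probabilities are continuous in $p$. Let $\Gamma_0$ be the complement of their union. We shall see that $\mathcal P$ is the paramagnet, $\mathcal N$ is the N\'eel phase, and $\Gamma_0=\Gamma$.

\begin{lemma}\label{phases}
(a) Let $p\in\mathcal P$, and let $n_*$ be the first $n$ with $\zeta_n<1/2$. Then $\rho_m\le2^{-m/(4n_*)}$ for $m\ge n_*$. The Gibbs state is unique and $\xi\le Cn_*$. If $p\notin\mathcal P$, then $\rho_n\ge1/(36n)$ for all $n\ge1$.

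(b) Let $p\in\mathcal N$. Uniformly in $x$ and in finite $\Delta$, the $\mu_\Delta^+$ probability that the $-$ $*$-cluster of $x$ has radius at least $r$ decays faster than every power of $r$. So does $G(r)$, and the Gibbs state is not unique.
\end{lemma}

\emph{Proof.} (a) Couple $\mu^\pm_{\Lambda_{2n+1}}$ monotonically. Each of the $4(2n+1)$ sites adjacent to $\Lambda_n$ disagrees with probability at most $\rho_n$. The Markov property gives $\rho_{2n+1}\le4(2n+1)\rho_n^2$, and hence $\zeta_{2n+1}\le\zeta_n^2$. Iteration gives the decay, and shows that $\zeta_n\ge1$ for all $n$ outside $\mathcal P$. Finally $G(r)\le\rho_{r-1}$.

(b) Lemma \ref{renorm} gives $u_m(z)\le2^{-2^j}$ at $m=20^jn$. Let $f_k$ be the $\mu^+_{\Lambda_k(x)}$ probability that a $-$ $*$-path joins $x$ to sup-distance $k$. One of the $8k$ endpoints is reached with probability at least $f_k/(8k)$, and by rotation it can be taken on any prescribed side. Reflect in that side and use monotonicity and FKG. Under $+$ boundary conditions on any domain containing both boxes, $x$ is joined within them to $x+(2k,0)$ with probability at least $(f_k/8k)^2$. The same holds vertically.

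For large $k$, choose $m=20^jn$ with $10k\le m<200k$. A bounded number of these connections, placed along a square, produces $\cO^-_m(z)$. Therefore $(f_k/8k)^{C}\le u_m(z)$, and $f_k$ has stretched exponential decay for $x$ on either sublattice.

Suppose that the cluster of $x$ equals a set $A$ of radius $k$. This event says that the $*$-neighbors of $A$ are $+$ and that $A$ is $-$. The probability of the first condition increases when $\Delta$ is replaced by $\Delta\cap\Lambda_k(x)$. The conditional probability of the second is unchanged. Summing over $A$ and using monotonicity, the radius equals $k$ with probability at most $f_k$. This proves the tail bound.

By (iii), $G(r)$ is at most four times the probability that a $-$ path joins its two sites. If the Gibbs state were unique, then by (ii) the $*$-clusters of both signs would satisfy the tail bound. This is impossible, since every square has a $*$-crossing of one of the signs. \eop

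In particular $\mathcal P$ and $\mathcal N$ are disjoint. We say that $p$ is \emph{critical up to scale $N$} if
\begin{equation}\label{uptoN}
u_n(z)\ge\epsilon_0/2\quad\text{and}\quad\rho_n\ge1/(72n)\qquad\text{for all }z\text{ and all }n_0\le n\le N .
\end{equation}
Assume this, let $n_0\le s\le r\le N$, and condition successively from the outside on the events $\cO^+_{10^js}(z)$. For every boundary condition $\tau$ we obtain
\begin{equation}\label{arm}
\mu^\tau_{\Lambda_r(z)}\big(\text{a $-$ path joins $\Lambda_s(z)$ to sup-distance $r$ from $z$}\big)\le C(s/r)^c .
\end{equation}
By (iii), the right side also bounds the total variation distance on $\Lambda_s(z)$ between any two boundary conditions. Points of $\Gamma_0$ are critical up to every scale, so their Gibbs state is unique.

\section{Rigorous Results: Correlation and Entanglement Entropy}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following hold for all $K>0$, all real $h$ and all $L\ge2$. Put $C_p=C(1+K+|h|)$.

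(a) The critical set $\Gamma$ is closed in $\{K>0\}$. It contains the boundary of the region with several Gibbs states.

(b) If $p\notin\Gamma$, then $\sup_LS_L<\infty$.

(c) If $p\in\Gamma$, then $c\ln L-C\le S_L\le C\ln L+C_p$.

(d) For every $p$, $\ S_L\ge c\ln\min\{L,\,1/\mathrm{dist}(p,\Gamma)\}-C$.

(e) If $p\notin\Gamma$ and the Gibbs state is unique, then with $\ell=\min\{L,2+\xi\}$,
\[
c\ln\ell-C\le S_L\le C\ln\ell+C_p .
\]
\end{theorem}

We first prove the lower bounds, by finding a fixed amount of correlation across the cut at a positive fraction of all scales.

Fix a small power of two $\delta$, to be chosen in Lemma \ref{visible}. Let $n$ be a power of two with $\delta n\ge32n_0$, and put $m=\delta n$ and $t=n-m/2$. Around an arbitrary center, define the diamond $D=\{|x_1|+|x_2|<n\}$ and the segment $I=\{(x_1,0):|x_1|\le n-m\}$. Let $\theta_\pm$ be the reflections in the columns $\pm t$. They map $I$ to segments of the same row, at distance $m$ from $I$. For an event $A$ determined by the spins on $I$, put
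\[
\kappa(A)=\max_\pm\Cov_\mu(A,\theta_\pm A).
\]

\begin{lemma}\label{influence}
If $p$ is critical up to scale $n$ and $A$ is increasing, then
\[
\mu_D^+(A)-\mu_D^-(A)\le C(\delta)\,\kappa(A)^{1/4}.
\]
\end{lemma}

\emph{Proof.} Put $s=m/32$. Cover the ring $|x_1|+|x_2|=n-m/4$ by $k\le C/\delta$ boxes $\Lambda_s(z_i)$ centered on it. Let $\cO_i=\cO^+_s(z_i)$ and $\cO=\bigcap_i\cO_i$. By \eqref{uptoN} and FKG, $\mu(\cO)\ge(\epsilon_0/2)^k$.

Reveal the spins outside $D$, and explore the $-$ paths entering $D$ from its boundary. On $\cO$ they do not reach the ring. The unexplored part of $D$ then contains $I$ and has $+$ boundary condition. FKG and monotonicity in that part give $\mu(A\mid\cO)\ge\mu_D^+(A)$.

The function $\sum_i1_{\cO_i}-1_{\cO}$ is increasing, so it is positively correlated with $A$ (compare \cite{Lebowitz}). Hence
\begin{equation}\label{subadd}
\mu_D^+(A)-\mu(A)\le\frac{\Cov_\mu(A,\cO)}{\mu(\cO)}\le(2/\epsilon_0)^k\sum_i\Cov_\mu(A,\cO_i).
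\end{equation}

Each $\cO_i$ is determined in one of the four half-planes $\pm x_1\pm x_2\ge t$, and $I$ lies on the other side. Take $x_1+x_2\ge t$, the other cases being alike, and let $\theta$ be the reflection in its boundary. The event $\theta A$ depends only on column $t$. Apply \eqref{RP} first to the diagonal and then to that column:
\[
\Cov_\mu(A,\cO_i)^4\le\Cov_\mu(A,\theta A)^2\le\Cov_\mu(A,\theta_+A).
\]
Insert this in \eqref{subadd}. The same argument with $-$ circuits and the complement of $A$ bounds $\mu(A)-\mu_D^-(A)$. \eop

Let $\Sigma_n=\Lambda_n\setminus\Lambda_{n-1}$. Let $d_n$ be the largest total variation distance between the laws on $\Sigma_n$ induced by two boundary conditions for $\Lambda_{2n-1}$.

\begin{lemma}\label{visible}
There are absolute constants $\delta,\kappa_0>0$ with the following property. If $n$ is as above, $p$ is critical up to scale $n$, and $d_n\ge1/4$, then some event $A$ on a segment $I$ has $\kappa(A)\ge\kappa_0$.
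\end{lemma}

\emph{Proof.} Center a diamond $D$ and its segment $I$ at $(0,-n)$, and take their quarter turns about the origin. The four segments cover $\Sigma_n$ except for sites within distance $m$ of the corners. Each diamond lies in $\Lambda_{2n-1}$ and avoids the other three segments. Let $v$ be the largest total variation distance on $I$ between two boundary conditions for $D$.

Compare an arbitrary boundary condition for $\Lambda_{2n-1}$ with the condition $-$. Sampling the segments one after another shows that their joint laws differ by at most $4v$.

Given the same spins on the segments, apply (iii) with $\mathcal B$ the outer boundary. The corner sites agree unless a $-$ path of the lower configuration joins one of them to that boundary. Average this probability over the spins on the segments, drawn from $\mu^-_{\Lambda_{2n-1}}$. The lower configuration then has the law $\mu^-_{\Lambda_{2n-1}}$ itself, so \eqref{arm} applies around each corner and bounds the average by $C\delta^c$. Thus $d_n\le8v+C\delta^c$. Fix $\delta$ so that the last term is at most $1/8$. Then $v\ge1/64$.

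Consequently the laws of $\mu_D^\tau$ and $\mu_D^-$ on $I$ differ by at least $1/128$ for some $\tau$. The density $d\mu_D^\tau/d\mu_D^-$ is increasing, and by monotonicity so is its conditional expectation given the spins on $I$. The total variation distance is therefore attained by an increasing event $A$. It follows that $\mu_D^+(A)-\mu_D^-(A)\ge1/128$, and Lemma \ref{influence} finishes the proof. \eop

\begin{lemma}\label{lower}
If $p$ is critical up to scale $N$, then $S_L\ge c\ln\min\{L,N\}-C$.
\end{lemma}

\emph{Proof.} By \eqref{arm}, there is an absolute integer $R$ with the following property. If $n\ge n_0$ and $Rn\le N$, then for every boundary condition on $\Lambda_{Rn}$ the law on $\Lambda_{3n}$ is within $\kappa_0/6$ of $\mu$. Let $M$ be maximal with $2^MR\le\min\{L,N\}$. We may assume that $M$ is large.

The spins on $\Sigma_{2^M},\Sigma_{2^{M-1}},\dots,\Sigma_1$ form a Markov chain. Its step from $\Sigma_{2n}$ to $\Sigma_n$ contracts total variation distance by the factor $d_n$. Therefore
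\begin{equation}
\prod_{j<M}d_{2^j}\ \ge\ \rho_{2^M}\ \ge\ 2^{-M}/72 .
\end{equation}
So $d_{2^j}\ge1/4$ for at least $(M-7)/2$ indices $j<M$. Discard the bounded number of scales that are too small for Lemma \ref{visible}. From the rest choose $n_1>n_2>\cdots>n_k$, with successive ratios greater than $4R/\delta$ and $k\ge cM-C$.

At scale $n_i$, Lemma \ref{visible} gives an event and its mirror image. An even translation moves them to row $0$, with the mirror at column $0$ or $1$. We obtain indicators $X_i$ to the left of the cut and $Y_i$ to the right of it. They depend on sites with $\delta n_i/4\le|x_1|\le3n_i$, and $\Cov_\mu(X_i,Y_i)\ge\kappa_0$.

The variables $X_{<i},Y_{<i}$ are determined outside $\Lambda_{Rn_i}$. Under $P_L$, conditionally on any values of them, the covariance of $X_i$ and $Y_i$ is therefore at least $\kappa_0/2$. For two indicators, the total variation distance between the joint law and the product of the marginals is twice the absolute covariance. Pinsker's inequality then bounds their conditional mutual information below by $2\kappa_0^2$.

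Write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual information under $P_L$. By the chain rule, and since conditioning lowers entropy,
\begin{align}
\mathsf I(X;Y)&=\sum_i\big[\mathsf H(X_i|X_{<i})+\mathsf H(Y_i|Y_{<i})-\mathsf H(X_i,Y_i|X_{<i},Y_{<i})\big]\nonumber\\
&\ge\sum_i\mathsf I(X_i;Y_i|X_{<i},Y_{<i})\ \ge\ 2\kappa_0^2k .
\end{align}
The vectors $X$ and $Y$ are outcomes of measurements on the two halves of $\psi_L$. Holevo's theorem \cite{Holevo} says that the information about a preparation obtained by measuring a system is at most the entropy of its average state. Hence $S_L\ge\mathsf I(X;Y)$. \eop

We turn to the upper bounds. Work in the strip cut off at height $\pm H$ with $+$ boundary, where $H\ge3L$. All estimates are uniform in $H$, so they pass to the limit. Define a curve in the lower half, running from the center of the row to the right wall:
\[
\Xi=\{(0,-y):1\le y\le L\}\cup\{(x,-L):0\le x\le L\}.
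\]
Let $1-\omega$ be the largest total variation distance between the laws on $\Xi$ given two configurations of row $0$.

\begin{lemma}\label{trace}
$S_L\le\ln2+2\ln(1/\omega)$.
\end{lemma}

\emph{Proof.} Fix the central spin of the row, and let $a,b$ be the left and right half rows, read outward. The amplitude is a matrix $\Psi(a,b)=g(a)g(b)Z(a,b)$. Here $g>0$, and $Z$ is the partition function of the lower half given the row. Summing over the spins of column $0$ last shows that $\Psi$ is positive semidefinite. Its eigenvalues are thus its Schmidt coefficients, up to normalization.

Let $\pi_{ab}$ be the law on $\Xi$. Since $\Xi$ separates $a$ from $b$, the quantity $Z(a,b)\pi_{ab}(\eta)$ is a function of $(a,\eta)$ times a function of $(b,\eta)$. As in the theory of ratio mixing \cite{Alexander}, it follows that
\[
\sqrt{Z(a,a)Z(b,b)}\,\sqrt{\pi_{aa}(\eta)\pi_{bb}(\eta)}=Z(a,b)\sqrt{\pi_{ab}(\eta)\pi_{ba}(\eta)} .
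\]
Sum over $\eta$. The sum of square roots is at least $\omega$ on the left and at most $1$ on the right. Hence $\Psi(a,a)\Psi(b,b)\le\omega^{-2}\Psi(a,b)^2$, and summing over $a,b$ gives $(\Tr\Psi)^2\le\omega^{-2}\Tr\Psi^2$.

So the normalized Schmidt coefficients of $\Psi$ have sum at most $1/\omega$. The entropy is at most the R\'enyi entropy of order $1/2$, which is at most $2\ln(1/\omega)$. Mixing over the central spin adds at most $\ln2$. \eop

\begin{lemma}\label{upper}
If $p\notin\mathcal N$, then $S_L\le C\ln L+C_p$. If $p\in\mathcal P$, then also $S_L\le C\ln n_*+C_p$. If $p\in\mathcal N$, then $\sup_LS_L<\infty$.
\end{lemma}

\emph{Proof.} Let $p\notin\mathcal N$, so that $u_s(z)\ge\epsilon_0$ for all $s\ge n_0$. If a site $y\in\Xi$ is $j$ steps from the nearer end of $\Xi$, then $\Lambda_j(y)$ lies in the lower half strip. Treating the dyadic ranges of $j$ separately, we can cover $\Xi$ by at most $C\ln L$ boxes $\Lambda_s(z)$ with $s\ge n_0$ and $\Lambda_{10s}(z)$ in the half strip, apart from a bounded number of sites near the ends.

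Consider the event that all the corresponding $\cO_s^+(z)$ occur and the exceptional sites are $+$. By FKG, it has probability at least $e^{-C_p}L^{-C}$ under any boundary condition. On this event no $-$ path from the boundary reaches $\Xi$. By (iii), $\omega\ge e^{-C_p}L^{-C}$, and Lemma \ref{trace} gives the first bound.

Let $p\in\mathcal P$. By Lemma \ref{phases}, $t_0=\lceil Cn_*^2\rceil$ satisfies $2\sum_{j\ge t_0}\rho_j\le1/2$. We may assume $L>2t_0$, since otherwise the first bound suffices. In a monotone coupling, all sites of $\Xi$ at least $t_0$ steps from both ends agree with probability at least $1/2$. Freeze them. Two straight pieces of length $t_0$ remain. Applying the covering argument to each piece, from both of its ends, makes them agree with probability at least $e^{-C_p}t_0^{-C}$. This gives the second bound.

Let $p\in\mathcal N$. We use a truncation of the kind in \cite{Grimmett,Aizenman}. For $1\le\ell\le L$, define a distribution of the row by
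\[
Q_\ell(\sigma)=P_L(\sigma_{\le0})\;P_L\big(\sigma_{\ge1}\,\big|\,\sigma_{(-\ell,0]},\ \sigma_{\le-\ell}\equiv+\big).
\]
The unit vector $\sqrt{Q_\ell}$ has Schmidt rank at most $2^\ell$. Apply (iii) with $\mathcal B$ the set of $-$ sites among $x_1\le-\ell$ in the row, and average over $\sigma_{\le0}$. The total variation distance between $P_L$ and $Q_\ell$ is at most the probability that a $-$ path joins $\{x_1\le-\ell\}$ to $\{x_1\ge1\}$ on the row. By Lemma \ref{phases}(b), this is at most a number $\varepsilon_\ell$ that is independent of $L$ and summable in $\ell$.

Thus $\langle\psi_L,\sqrt{Q_\ell}\rangle\ge1-\varepsilon_\ell$. Since the leading Schmidt vectors give the best approximation of a given rank, $\sum_{i>2^\ell}\lambda_i^2\le2\varepsilon_\ell$. Comparison with the distribution $6/(\pi^2i^2)$ gives
\[
S_L\le\ln\frac{\pi^2}6+2\sum_i\lambda_i^2\ln i\le C\Big(1+\sum_\ell\varepsilon_\ell\Big).
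\]
\eop

\emph{Proof of Theorem \ref{main}.} Suppose that $p$ is critical up to scale $n$, where $n$ is a large power of two. Apply Lemma \ref{influence} to $A=\{\sigma_0=+\}$. Since $D\subset\Lambda_n$,
\begin{equation}\label{Glower}
G\big((2-\delta)n\big)\ge c\rho_n^4\ge cn^{-4}.
\end{equation}
Hence $\Gamma_0\subset\Gamma$, and Lemma \ref{phases} gives the reverse inclusion. The region with several Gibbs states is exactly $\mathcal N$. As $\mathcal P$ and $\mathcal N$ are open and disjoint, (a) follows.

Part (b) is contained in Lemma \ref{upper}. Part (c) follows from Lemmas \ref{lower} and \ref{upper}.

For (d), let $p'\in\Gamma$ and $d=|p-p'|$. The derivatives in $K$ and $h$ of any probability in $\Lambda_{10n}(z)$ are bounded by $Cn^2$. At $p'$ we have $u_n\ge\epsilon_0$ and $\rho_n\ge1/(36n)$. So $p$ is critical up to scale $cd^{-1/3}$, and Lemma \ref{lower} applies.

In (e) we have $p\in\mathcal P$, and $p$ is critical up to scale $n_*-1$. The lower bound follows from Lemma \ref{lower} and $\xi\le Cn_*$. If $n_*$ is large, choose a power of two $n$ in $[n_*/4,n_*/2]$. Then \eqref{logconvex} and \eqref{Glower} give $e^{-n/\xi}\ge cn^{-4}$. In all cases, therefore, $n_*\le C(2+\xi)^2$, and Lemma \ref{upper} gives the upper bound. \eop

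For each $T<T_c$, the zero-field model is ordered, while the Gibbs state is unique in a strong field \cite{Dobrushin}. By (a), $\Gamma$ therefore contains points with $B\ne0$ at every such temperature.

\begin{corollary}
For the ferromagnet in a uniform field, with $+$ walls and the same definition of $\psi_L$, the entropy $S_L$ is bounded in $L$ if and only if $(T,B)\ne(T_c,0)$.
\end{corollary}

\emph{Proof.} The case $B=0$ is the case $h=0$ of the theorem. The exact solution \cite{McCoy} gives exponential decay of $G$ for $T\ne T_c$, and power-law decay at $T_c$. For $B\ne0$, the ferromagnet has exponential weak mixing \cite{Schonmann,Ott}; in particular, $\rho_n$ decays exponentially. As in Lemma \ref{upper}, all but a bounded number of sites of $\Xi$ can be coupled to agree with probability at least $1/2$. The remaining sites are all $+$ with probability bounded below, whatever the other spins. So $\omega$ is bounded below uniformly in $L$. Lemma \ref{trace} uses only the Markov property and reflection symmetry, and applies unchanged. \eop

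\section{CONCLUSION}

We have shown that the half-chain entanglement entropy detects criticality of the square lattice Ising antiferromagnet without exception, at every temperature and field. It is bounded at each noncritical point, grows like $\ln L$ at each critical point, and diverges as the N\'eel boundary is approached from either side. For the ferromagnet it singles out the Onsager point. This gives a rigorous basis for the criterion used numerically in \cite{Chung}.

The argument does not give the position of $\Gamma$ or show that it is a single curve. It also does not give the coefficient $1/12$ of $\ln L$ expected from conformal field theory. The lower bound relies on the identity $\psi_L^2=P_L$, and its extension to the bond gauge of \cite{Chung} is left open.

\end{document}
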